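\documentclass[10pt]{article}
\usepackage[a4paper,total={39pc,53pc}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{A\hspace{-3pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Ov}{\operatorname{Ov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Ass}[1]{\textbf{A\ref{#1}}}

\title{Sharp dimension dependence in the minorization condition\\ for discretizations of kinetic Langevin dynamics}
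\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durmus, Enfroy, Moulines and Stoltz proved a minorization condition, uniform in the timestep $\gamma$, for a large class of discretizations of kinetic Langevin dynamics. Their constant is exponentially small in the dimension $d$. We determine when it can be taken independent of $d$, assuming only Lipschitz bounds on the coefficients. For the whole class, with the usual scaling, this is possible as long as $d\lesssim\gamma^{-2}\log(1/\gamma)$. For schemes with constant Jacobian, which include the splitting schemes, it is possible as long as $\log d\lesssim\gamma^{-1}\log(1/\gamma)$. Counterexamples show that both ranges are optimal up to constant factors. The second counterexample is the BAOAB scheme with a strongly convex potential, so the Wasserstein-to-total-variation inequality known for OBABO is false for BAOAB. We show that it holds up to a remainder $6\sqrt d\,\gamma^{c/\gamma}$ over a fixed physical time. Our bounds apply to all pairs of initial conditions, and their leading term is the exact Gaussian one.
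\end{abstract}

\section{Introduction}

The kinetic Langevin dynamics
\begin{equation}\label{eq:sde}
\rmd \mathrm X_t=\mathrm V_t\,\rmd t,\qquad \rmd \mathrm V_t=[b(\mathrm X_t)-\kappa \mathrm V_t]\,\rmd t+\sigma\,\rmd \mathrm B_t
\end{equation}
is a basic sampling tool in molecular simulation and in statistics. Here $\kappa,\sigma>0$, the force $b:\R^d\to\R^d$ is Lipschitz, and $(\mathrm B_t)_{t\ge0}$ is a Brownian motion in $\R^d$. What is simulated is a Markov chain with timestep $\gamma$ and kernel $R_\gamma$, and the dimension $d$ is often very large.

A standard route to the ergodicity of $R_\gamma$ combines a Lyapunov function with a minorization condition of the form
\begin{equation}\label{eq:minor}
\big\|R_\gamma^{N}(\xi,\cdot)-R_\gamma^{N}(\xi',\cdot)\big\|_{\rm TV}\le 2(1-\varepsilon),\qquad N=\lfloor t_0/\gamma\rfloor+1,\quad |\xi|,|\xi'|\le M.
\end{equation}
Durmus, Enfroy, Moulines and Stoltz \cite{DEMS} established \eqref{eq:minor}, with $\varepsilon$ independent of $\gamma$, for a class which contains the Euler and splitting schemes and their stochastic gradient versions. Their proof bounds a Jacobian determinant pointwise, and the resulting $\varepsilon$ is exponentially small in $d$. No such loss occurs for the Euler scheme of the overdamped dynamics \cite{DM19}, nor for \eqref{eq:sde} itself, which satisfies dimension-free Harnack inequalities \cite{GW12,ACZ,HN}.

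Better bounds have since been found for particular schemes. Chak and Monmarch\'e \cite{CM} bounded the left-hand side of \eqref{eq:minor} by a multiple of $t_0^{-3/2}|\xi-\xi'|$ for a family containing the OBABO splitting, when $\nabla b$ is Lipschitz in Frobenius norm. The closest work to ours is by Bou-Rabee, Cox and Schieven \cite{BCS}. For OBABO they obtained a dimension-free bound, linear in $|\xi-\xi'|$, for every timestep and every $\mathrm C^2$ potential with Lipschitz gradient. Their argument applies to schemes for which a certain Jacobian matrix is triangular with unit diagonal. Bounds linear in $|\xi-\xi'|$ yield \eqref{eq:minor} directly only for small $M$.

It is then natural to ask whether $\varepsilon$ can be taken independent of $d$ for the whole class of \cite{DEMS}, or at least for the splitting schemes. We show that the answer to both questions is negative. We also show that it becomes positive below a critical dimension, which tends to infinity as $\gamma\to0$, and we identify this dimension in both cases (see \eqref{eq:ranges} and Theorem~\ref{thm:sharp}). For splitting schemes it is superexponential in $1/\gamma$. As a consequence, Wasserstein convergence bounds for these schemes, such as those of \cite{LPW}, transfer to total variation at the cost of a fixed physical time and $\mathrm O(\log d)$ further steps, with no quantitative regularity of $\nabla b$.

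\paragraph{Outline of the work.}
Section~\ref{sec:main} contains the results. Section~\ref{sec:strategy} explains the ideas on a model problem, and Section~\ref{sec:examples} discusses the usual schemes. The two lower bounds are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and the counterexamples are built in Section~\ref{sec:proof3}. Three short proofs are left to the appendix.

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\osc\phi=\sup\phi-\inf\phi$. The overlap of two probability measures is
\[
\Ov(\mu,\nu)=1-\tfrac12\|\mu-\nu\|_{\rm TV}=1-\sup_{\mathsf A}\{\mu(\mathsf A)-\nu(\mathsf A)\}.
\]
We set $\Ov_k(\xi,\xi')=\Ov(R_\gamma^k(\xi,\cdot),R_\gamma^k(\xi',\cdot))$, which is nondecreasing in $k$. With $\Phi$ the standard normal distribution function, let
\[
\beta(r)=2\Phi(-r/2),\qquad r\ge0.
\]
This is the overlap of two Gaussian laws with identity covariance whose means are at distance $r$.

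\section{Setting and main results}\label{sec:main}

\subsection{Assumptions on the numerical schemes}

We study the recursion introduced in \cite{DEMS}:
\begin{equation}\label{eq:scheme}
\begin{aligned}
X_{k+1}&=X_k+\gamma V_k+\gamma f_\gamma\big(X_k,\gamma^\delta V_k,\gamma^{\delta+1/2}\sigma_\gamma Z_{k+1},W_{k+1}\big)+\gamma^{\delta+1/2}\sigma_\gamma\bD_\gamma Z_{k+1},\\
V_{k+1}&=\tau_\gamma V_k+\gamma g_\gamma\big(X_k,\gamma^\delta V_k,\gamma^{\delta+1/2}\sigma_\gamma Z_{k+1},W_{k+1}\big)+\sqrt\gamma\,\sigma_\gamma Z_{k+1}.
\end{aligned}
\end{equation}
The $Z_k$ are independent standard Gaussian vectors in $\R^d$. The $W_k$ are i.i.d., take values in a measurable space, and are independent of the $Z_k$. The functions $f_\gamma,g_\gamma$ are measurable, $\bD_\gamma$ is a $d\times d$ matrix, and $R_\gamma$ is the associated kernel. We take $\gamma\in(0,1]$ and $\delta\in(0,1]$. The restriction on $\delta$ loses nothing, since a scheme with $\delta>1$ can be rewritten with $\delta=1$. All the examples of \cite{DEMS} have $\delta=1$. Fix $L>0$.

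\begin{assumption}\label{a1}
$\sigma_\gamma>0$, $|1-\tau_\gamma|\le L\gamma$ and $\|\bD_\gamma\|\le L$.
\end{assumption}

\begin{assumption}\label{a2}
For $h\in\{f_\gamma,g_\gamma\}$ and every $w$, the map $h(\cdot,\cdot,\cdot,w)$ is $\mathrm C^1$ and
\[
|h(x,u,z,w)-h(x',u',z',w)|\le L\big(|x-x'|+|u-u'|+|z-z'|\big).
\]
\end{assumption}

Both follow, for a suitable $L$, from assumptions A1 and A2 of \cite{DEMS}. The next condition is used only for our second theorem. It holds for splitting schemes.

\begin{assumption}\label{a3}
For every value of $(Z_1,W_1)$, the Jacobian determinant of $(X_0,V_0)\mapsto(X_1,V_1)$ does not depend on $(X_0,V_0)$.
\end{assumption}

\emph{Throughout, $C$, $c$ and $\bar\gamma$ are positive constants which depend only on $L$ and $\delta$.} In particular they do not depend on $d$. The value of $C$ may change from line to line.

\subsection{Minorization and its dependence on the dimension}

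For $n\ge2$, $t=n\gamma$ and $\xi'-\xi=(x,v)$, define
\begin{equation}\label{eq:dist}
\dist_n(\xi,\xi')^2=\frac{|v|^2}{\sigma_\gamma^2\,t}+\frac{12\,\big|x-\gamma^\delta\bD_\gamma v+\frac{t+\gamma}2v\big|^2}{\sigma_\gamma^2\,t\,(t^2-\gamma^2)}.
\end{equation}
For the free chain ($f_\gamma=g_\gamma=0$, $\tau_\gamma=1$), which is Gaussian, $\Ov_n=\beta(\dist_n)$ exactly. When $t\le1$,
\begin{equation}\label{eq:distbound}
\dist_n(\xi,\xi')\le C\sigma_\gamma^{-1}t^{-3/2}|\xi-\xi'|.
\end{equation}

\paragraph{General schemes.}
In the first result, the dimension appears only through $\gamma^\delta\sqrt d$.

\begin{theorem}\label{thm:general}
Assume \Ass{a1} and \Ass{a2}. There exist $C,\bar\gamma$ such that, for all $\gamma\le\bar\gamma$, $n\ge2$ with $t=n\gamma\le1$, $m\ge1$ and $\xi,\xi'\in\R^{2d}$,
\begin{equation}\label{eq:general}
\Ov_{n+4m}(\xi,\xi')\ge\beta\big((1+Ct^\delta)\,\dist_n(\xi,\xi')\big)\,\Big[1-\big(1-\beta(C\gamma^\delta\sqrt d)\big)^m\Big].
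\end{equation}
If $f_\gamma$ and $g_\gamma$ do not depend on $w$, then conversely
\begin{equation}\label{eq:upper}
\Ov_n(\xi,\xi')\le\beta\big((1-Ct^\delta)_+\,\dist_n(\xi,\xi')\big).
\end{equation}
\end{theorem}

By \eqref{eq:upper}, the first factor in \eqref{eq:general} has the right leading constant for short times.

\paragraph{Schemes with constant Jacobian.}
Under \Ass{a3}, the effect of the dimension is gone after a number of steps of order $\log d/\log(1/\gamma)$.

\begin{theorem}\label{thm:split}
Assume \Ass{a1}, \Ass{a2} and \Ass{a3}. There exist $C,\bar\gamma$ such that, for all $\gamma\le\bar\gamma$, $n\ge2$ with $t=n\gamma\le1$, $m\ge1$ and $\xi,\xi'\in\R^{2d}$,
\[
\Ov_{n+8m}(\xi,\xi')\ge\beta\big((1+Ct^\delta)\,\dist_n(\xi,\xi')\big)-6\sqrt d\,\gamma^{\delta m/4}.
\]
\end{theorem}

Since $1-\beta(r)\le r/\sqrt{2\pi}$, integrating over a coupling of two laws $\nu,\nu'$ gives
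\begin{equation}\label{eq:WTV}
\tfrac12\big\|\nu R_\gamma^{n+8m}-\nu'R_\gamma^{n+8m}\big\|_{\rm TV}\le C\sigma_\gamma^{-1}t^{-3/2}\,\mathbf W_1(\nu,\nu')+6\sqrt d\,\gamma^{\delta m/4},
\end{equation}
where $\mathbf W_1$ is the Wasserstein distance. The two theorems also give the following form of \eqref{eq:minor}. For fixed $d$, it contains the minorization theorem of \cite{DEMS}.

\begin{corollary}\label{cor}
Assume \Ass{a1}, \Ass{a2} and $\sigma_\gamma\ge\underline\sigma>0$. There exist $c,C$ with the following property. For all $t_0,M>0$ there is $\gamma_0=\gamma_0(L,\delta,\underline\sigma,t_0,M)>0$ such that \eqref{eq:minor} holds with
\[
\varepsilon=\tfrac12\,\beta\big(C\underline\sigma^{-1}(t_0\wedge1)^{-3/2}M\big)
\]
whenever $\gamma\le\gamma_0$ and one of the following conditions is satisfied:
\begin{equation}\label{eq:ranges}
\text{\rm(a)}\ \ d\le\frac{c}{\gamma^{2\delta}}\log\frac1\gamma;\qquad\qquad
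\text{\rm(b)}\ \ \text{\Ass{a3} holds and }\log d\le\frac{\delta t_0}{40\gamma}\log\frac1\gamma .
\end{equation}
\end{corollary}

It matters that \eqref{eq:minor} concerns pairs of points. A minorant common to a whole ball cannot have dimension-free mass, even for Gaussian laws: the largest measure below all $\mathcal N(a,\bI_d)$ with $|a|\le M$ has mass $\rme^{-M^2/2}\,\E\,\rme^{-M|Z_1|}$.

\paragraph{Optimality.}
The two schemes in the next statement are recalled in Section~\ref{sec:examples}.

\begin{theorem}\label{thm:sharp}
Let $\kappa,\sigma>0$, $\gamma\in(0,1]$, $d\ge1$ and $N\ge2$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $b$ be $\mathrm C^1$ and Lipschitz, $x_0\in\R^d\setminus\{0\}$ and $\ell\in(0,1]$. There is a smooth function $f_\gamma(x,u)$, with arbitrarily small supremum norm and satisfying the bound of \Ass{a2} with constant $\ell$, such that the Euler--Maruyama scheme with $\gamma f_\gamma(X_k,\gamma V_k)$ added to the position update satisfies
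\[
\Ov_N\big((x_0,0),(0,0)\big)\le2N^2\exp\big(-\ell^2\gamma^2d/2048\big).
\]
\item There are a smooth potential $U$ with $\frac12\bI_d\preceq\nabla^2U\preceq\frac32\bI_d$ and a point $\xi\in\R^{2d}$, which can be chosen with $|\xi|$ arbitrarily small, such that BAOAB with $b=-\nabla U$ satisfies
\[
\Ov_N(\xi,0)\le2\exp\Big(-\frac d8\Big(\frac\gamma5\Big)^{4N}\Big)\qquad\text{and}\qquad\big\|R_\gamma^N(\xi,\cdot)-R_\gamma^N(0,\cdot)\big\|_{\rm TV}\ge\Big(\frac\gamma5\Big)^{2N}.
\]
\end{enumerate}
\end{theorem}

Take $\delta=1$, $N=\lfloor t_0/\gamma\rfloor+1$ and let $\gamma\to0$. The overlap in (a), with $\ell=1$, tends to zero if $d\ge5000\gamma^{-2}\log(1/\gamma)$. The overlap in (b) tends to zero if $\log d\ge5t_0\gamma^{-1}\log(1/\gamma)$. Thus both ranges in \eqref{eq:ranges} are optimal up to constant factors. Beyond the first threshold, \eqref{eq:general} and (a) show that the best $\varepsilon$ valid for the whole class satisfies $\log(1/\varepsilon)\asymp\gamma^2d$. The last inequality in (b) shows that the remainder in \eqref{eq:WTV} cannot be removed, even for $d=1$. We do not know the optimal range in (a) when $\delta<1$.

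\section{Strategy of proof on a model problem}\label{sec:strategy}

This section is informal. After a change of scale, two steps of \eqref{eq:scheme} resemble the recursion
\[
s_{j+1}=s_j+\zeta_{j+1}+\mathcal R(s_j,\zeta_{j+1}),
\]
where the $\zeta_j$ are standard Gaussian and $\mathcal R$ has a small Lipschitz constant $\lambda\asymp\gamma^\delta$. There are two ways to couple two copies. One may translate the noise by the current difference. The cost is dimension-free, but the distance is only multiplied by $\mathrm O(\lambda)$, and the copies do not meet. One may instead transform the noise nonlinearly so that they meet. Because of the Jacobian, this may succeed only with probability $\exp(-C\lambda^2d)$. Theorem~\ref{thm:general} follows by alternating the two moves, and by showing that a failed attempt does not separate the copies.

This is the best one can do in general. A small oscillating term $\mathcal R$ can write one bit of information in the fine structure of the state. It can read the bit at the next step, with error probability $\exp(-c\lambda^2d)$, and write it again at a finer scale.

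A map with constant Jacobian cannot renew fine structure in this way. The structure created by the first step accounts for an entropy $\mathrm O(d)$, spread over unknown scales. To prove Theorem~\ref{thm:split}, we remove it by the heat flow, and show that its effect on the law $m$ steps later is smaller by a factor $(C\lambda)^m$.

\section{Examples of numerical schemes}\label{sec:examples}

Let $b$ be $\mathrm C^1$ and Lipschitz. The formulas of \cite[Section~4]{DEMS} put the schemes below in the form \eqref{eq:scheme} with $\delta=1$, and \Ass{a1}--\Ass{a2} hold with $L$ depending only on $\kappa$ and the Lipschitz constant of $b$.

\paragraph{Splitting schemes.}
These are compositions of the maps
\[
\mathrm A:(x,v)\mapsto(x+hv,v),\qquad \mathrm B:(x,v)\mapsto(x,v+hb(x)),\qquad \mathrm O:(x,v)\mapsto(x,\rme^{-\kappa h}v+G),
\]
where $h\in\{\gamma/2,\gamma\}$ and $G$ is centered Gaussian with covariance $\sigma^2(1-\rme^{-2\kappa h})\bI_d/(2\kappa)$. Each map has constant Jacobian determinant, so \Ass{a3} holds for all first and second order splittings. This remains true when $b$ is replaced by a uniformly Lipschitz stochastic estimate. For instance, BAOAB \cite{LM} reads
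\begin{equation}\label{eq:baoab}
\begin{aligned}
\widetilde V_k&=V_k+\tfrac\gamma2b(X_k),&\widehat V_k&=\rme^{-\kappa\gamma}\widetilde V_k+\sqrt\gamma\,\sigma_\gamma Z_{k+1},\\
X_{k+1}&=X_k+\tfrac\gamma2(\widetilde V_k+\widehat V_k),\qquad&V_{k+1}&=\widehat V_k+\tfrac\gamma2b(X_{k+1}),
\end{aligned}
\end{equation}
with $\sigma_\gamma^2=\sigma^2(1-\rme^{-2\kappa\gamma})/(2\kappa\gamma)$. It corresponds to $\tau_\gamma=\rme^{-\kappa\gamma}$, $\bD_\gamma=\bI_d/2$ and
\[
f_\gamma(x,u)=\frac{\tau_\gamma-1}{2\gamma}u+\frac{\gamma(1+\tau_\gamma)}4b(x),\qquad
g_\gamma(x,u,z)=\frac{\tau_\gamma}2b(x)+\frac12b\Big(x+u+\gamma f_\gamma(x,u)+\frac z2\Big).
\]

\paragraph{Euler schemes.}
The Euler--Maruyama scheme is
\[
X_{k+1}=X_k+\gamma V_k,\qquad V_{k+1}=(1-\kappa\gamma)V_k+\gamma b(X_k)+\sqrt\gamma\,\sigma Z_{k+1}.
\]
The stochastic exponential Euler scheme solves \eqref{eq:sde} exactly over one step, with the force frozen at $b(X_k)$. Neither satisfies \Ass{a3} in general. However, for these two schemes and for OBABO, our method gives the Gaussian bound with no remainder.

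\begin{proposition}\label{prop:euler}
For the Euler--Maruyama, stochastic exponential Euler and OBABO schemes, there exist $C,\bar\gamma$ such that $\Ov_{n+2}\ge\beta((1+Ct)\dist_n)$ for all $\gamma\le\bar\gamma$ and $n\ge2$ with $t=n\gamma\le1$.
\end{proposition}

\section{Proof of the minorization condition}\label{sec:proof1}

We prove \eqref{eq:general} here; \eqref{eq:upper} is proved in the appendix. We condition on $(W_k)_{k\ge1}$, so the chain is inhomogeneous and driven by the $Z_k$ alone. All estimates are uniform in $(W_k)$. A lower bound on an overlap is an upper bound on $\mu(\mathsf A)-\nu(\mathsf A)$ for each $\mathsf A$, so it survives integration over $(W_k)$.

\subsection{Rescaled form of the equations}

Let $y=(q,p)$, where
\[
q=\frac{x-\gamma^\delta\bD_\gamma v}{\sigma_\gamma\gamma^{3/2}},\qquad p=\frac v{\sigma_\gamma\gamma^{1/2}}.
\]
Then \eqref{eq:scheme} becomes
\begin{equation}\label{eq:rescaled}
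y_{k+1}=\bA y_k+\bB Z_{k+1}+H_{k+1}(y_k,Z_{k+1}),\qquad\bA=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\bB=\begin{pmatrix}0\\1\end{pmatrix},
\end{equation}
where matrix entries stand for multiples of $\bI_d$, and $H_{k+1}=(F,G)$ with
\[
F=\gamma^{\delta-1}(1-\tau_\gamma)\bD_\gamma p+\frac{f_\gamma-\gamma^\delta\bD_\gamma g_\gamma}{\sigma_\gamma\gamma^{1/2}},\qquad G=(\tau_\gamma-1)p+\frac{\gamma^{1/2}}{\sigma_\gamma}g_\gamma .
\]
The first three arguments of $f_\gamma,g_\gamma$ are $\sigma_\gamma\gamma^{1/2}(\gamma q+\gamma^\delta\bD_\gamma p,\,\gamma^\delta p,\,\gamma^\delta z)$. Writing $\Delta$ for the difference between two evaluations, \Ass{a1} and \Ass{a2} give
\begin{equation}\label{eq:FG}
|\Delta F|\le C\big(\gamma|\Delta q|+\gamma^\delta|\Delta p|+\gamma^\delta|\Delta z|\big),\qquad
|\Delta G|\le C\big(\gamma^2|\Delta q|+\gamma|\Delta p|+\gamma|\Delta z|\big).
\end{equation}

We call two consecutive steps a \emph{block}. Let $\bS=(\bA\bB\ \ \bB)=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $s=\bS^{-1}y$. In this variable, a block driven by $\zeta=(Z_{k+1},Z_{k+2})$ is the $\mathrm C^1$ map
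\begin{equation}\label{eq:block}
\Psi(s,\zeta)=\bM s+\zeta+\mathcal R(s,\zeta),\qquad\bM=\bS^{-1}\bA^2\bS=\begin{pmatrix}3&2\\-2&-1\end{pmatrix},
\end{equation}
where $\mathcal R=\bS^{-1}(\bA H_{k+1}+H_{k+2})$. By \eqref{eq:FG}, there is $C_0=C_0(L,\delta)$ such that
\[
|\Delta\mathcal R|\le\lambda\,(|\Delta s|+|\Delta\zeta|),\qquad\lambda=C_0\gamma^\delta .
\]
We choose $\bar\gamma$ so that $\lambda\le1/100$ and $30\lambda\le\gamma^{\delta/2}$ for $\gamma\le\bar\gamma$. Note that $\|\bM\|=\|\bM^{-1}\|=2+\sqrt5<4.24$. Hence $\Psi(\cdot,\zeta)$ is a diffeomorphism, and both it and its inverse are $5$-Lipschitz. The map $\Psi(s,\cdot)$ is also a diffeomorphism. Finally,
\begin{equation}\label{eq:contract}
\big|\Psi\big(s',\zeta-\bM(s'-s)\big)-\Psi(s,\zeta)\big|\le6\lambda|s'-s|.
\end{equation}

Kernels are written in the variable $s$ from now on. A \emph{block kernel} maps $s$ to the law of $\Psi(s,\zeta)$. For any Markov kernel $Q$, set
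\[
\omega_Q(\rho)=\inf_{|s-s'|\le\rho}\Ov\big(Q(s,\cdot),Q(s',\cdot)\big).
\]

\subsection{Transformations of the noise}

The function $\beta$ is decreasing, convex and log-concave on $[0,\infty)$, with $\beta(0)=1$. In particular $1-\beta$ is subadditive, and
\begin{equation}\label{eq:beta1}
\beta(r)\beta(r')\ge\beta(r+r'),\qquad1-\beta(r)\le r/\sqrt{2\pi}\le 2r/5 .
\end{equation}
Moreover $\beta(r)=\rme^{-r^2/8}\,\E\,\rme^{-r|g|/2}$, with $g$ a real standard Gaussian variable. As $|g|$ has density at most $1$, it stochastically dominates the uniform law on $[0,1]$. So $\E\,\rme^{-2r|g|}\le(1-\rme^{-2r})/(2r)\le1/(1+r)$, where the last inequality is equivalent to $\tanh r\le r$. Therefore
\begin{equation}\label{eq:beta2}
\beta(r)\le\rme^{-r^2/8},\qquad\beta(4r)\le\frac{\rme^{-r^2}}{1+r}.
\end{equation}
The Bretagnolle--Huber inequality \cite{BH} states that $1-\Ov\le\sqrt{1-\rme^{-\KL}}$, where $\KL$ is the relative entropy. It gives $\Ov\ge\rme^{-\KL}/(1+\sqrt{\KL})$. By \eqref{eq:beta2}, for $r,r'\ge0$,
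\begin{equation}\label{eq:BH}
\KL(\mu|\nu)\le r^2+r'^2\quad\Longrightarrow\quad\Ov(\mu,\nu)\ge\beta(4r)\beta(4r').
\end{equation}

The first part of the next lemma is a case of adaptive composition for Gaussian differential privacy \cite{ST,KTH}. We include a proof.

\begin{lemma}\label{lem:shift}
Let $Z=(Z_1,\dots,Z_n)$ and $u=(u_1,\dots,u_n)$, where $u_k$ is a measurable function of $Z_1,\dots,Z_{k-1}$ and $\sum_k|u_k|^2\le E^2$ for a constant $E\ge0$. Then the laws of $Z$ and $Z+u$ have overlap at least $\beta(E)$.

Suppose in addition that the chain started at $s$ with noise $Z$ and the chain started at $s'$ with noise $Z+u$ are always within distance $\rho$ after $n$ steps. If $P$ is the kernel of these $n$ steps, then for every kernel $Q$,
\[
\Ov\big(PQ(s,\cdot),PQ(s',\cdot)\big)\ge\beta(E)\,\omega_Q(\rho).
\]
\end{lemma}

\begin{proof}
Appending a coordinate can only decrease the overlap. We may thus append a shift $u_{n+1}$ with $|u_{n+1}|^2=E^2-\sum_{k\le n}|u_k|^2$, and assume that $\sum_k|u_k|^2=E^2$. The map $z\mapsto z+u(z)$ is a triangular bijection, and preserves Lebesgue measure by Fubini's theorem. So the overlap equals $\E[1\wedge\rme^{-Y-E^2/2}]$, with $Y=\sum_k\langle u_k,Z_k\rangle$. Successive conditioning gives $\E\,\rme^{\theta Y-\theta^2E^2/2}=1$ for all real $\theta$. Hence $Y\sim\mathcal N(0,E^2)$, and the overlap is $\beta(E)$.

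For the second claim, a maximal coupling provides standard Gaussian vectors $Z,Z'$ with $\PP(Z'=Z+u(Z))\ge\beta(E)$. Use them to drive the chains from $s$ and $s'$, with endpoints $s_n,s_n'$. The difference $Q(s_n,\mathsf A)-Q(s_n',\mathsf A)$ is at most $1-\omega_Q(\rho)$ on this event, and at most $1$ otherwise. Take expectations.
\end{proof}

Apply the shift of \eqref{eq:contract} in each of $j$ consecutive blocks, starting from a distance at most $\rho$. The final distance is at most $(6\lambda)^j\rho$, and the squared shifts sum to at most $\|\bM\|^2\rho^2/(1-36\lambda^2)\le(5\rho)^2$. So, if $P$ is a product of $j$ block kernels,
\begin{equation}\label{eq:blocks}
\omega_{PQ}(\rho)\ge\beta(5\rho)\,\omega_Q\big((6\lambda)^j\rho\big).
\end{equation}

The next lemma is a one-shot coupling \cite{RR}, estimated through relative entropy as in \cite{BE}.

\begin{lemma}\label{lem:oneshot}
Let $\mathsf p=\beta(20\lambda\sqrt d)$. Every block kernel $P$ satisfies $\omega_P(\rho)\ge\mathsf p\,\beta(16\rho)$ for $\rho\ge0$.
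\end{lemma}

\begin{proof}
Let $|s-s'|\le\rho$. Define the diffeomorphism $\zeta\mapsto\zeta+h(\zeta)$ by $\Psi(s',\zeta+h(\zeta))=\Psi(s,\zeta)$. Then
\[
h(\zeta)=\bM(s-s')+\mathcal R(s,\zeta)-\mathcal R(s',\zeta+h(\zeta)),
\]
so $|h|\le5\rho$ and $\|\nabla h\|\le2\lambda/(1-\lambda)\le3\lambda$. By a change of variables and Gaussian integration by parts, the relative entropy of the law of $\zeta+h(\zeta)$ with respect to that of $\zeta$ is
\[
\E\big[\tfrac12|h|^2+\langle\zeta,h\rangle-\log\det(\bI+\nabla h)\big]=\E\big[\tfrac12|h|^2+\operatorname{tr}\nabla h-\log\det(\bI+\nabla h)\big].
\]
For a $2d\times2d$ matrix $J$ with $\|J\|\le1/2$, the power series of the logarithm gives $|\operatorname{tr}J-\log\det(\bI+J)|\le2d\|J\|^2$. The entropy is thus at most $(4\rho)^2+(5\lambda\sqrt d)^2$. Apply \eqref{eq:BH}, and push both laws forward by $\Psi(s',\cdot)$.
\end{proof}

\subsection{Steering estimates}

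We now bring the two chains close together with the optimal feedback of the free system. Coupling by a control is classical for \eqref{eq:sde} \cite{GW12,ACZ}, and a minimum energy control is used for OBABO in \cite{BCS}. For an integer $r\ge2$, let
\[
|y|_r^2=\min\Big\{\sum_{k=1}^r|u_k|^2:\ y+\sum_{k=1}^r\bA^{-k}\bB u_k=0\Big\}.
\]
The constraint reads $\sum_ku_k=-p$ and $\sum_k(k-\frac{r+1}2)u_k=q+\frac{r+1}2p$. The two coefficient vectors are orthogonal, so
\[
|y|_r^2=\frac{|p|^2}r+\frac{12\,|q+\frac{r+1}2p|^2}{r(r^2-1)}.
\]
In particular $|y_0'-y_0|_n=\dist_n(\xi,\xi')$, where $y_0,y_0'$ correspond to $\xi,\xi'$. The norm $|y|_r$ is equivalent, with universal constants, to $r^{-3/2}|q|+r^{-1/2}|p|$. Hence \eqref{eq:FG} gives, for $r\gamma\le1$,
\begin{equation}\label{eq:Hr}
|\Delta H|_r\le C\Big(\gamma+\frac{\gamma^\delta}r\Big)\big(|\Delta y|_r+|\Delta z|\big)\le C\gamma^\delta r^{\delta-1}\big(|\Delta y|_r+|\Delta z|\big).
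\end{equation}

\begin{proposition}\label{prop:steer}
Let $n\ge2$ and $t=n\gamma\le1$. Let $P$ be the kernel of the first $n$ steps, and let $s,s'$ correspond to $\xi,\xi'$. There is $C$ such that, with $E=(1+Ct^\delta)\dist_n(\xi,\xi')$, every kernel $Q$ satisfies
\[
\Ov\big(PQ(s,\cdot),PQ(s',\cdot)\big)\ge\beta(E)\,\omega_Q(30\lambda E).
\]
\end{proposition}

\begin{proof}
Let $\mathsf u_r(y)$ be the first component of the minimizer defining $|y|_r$. It is linear in $y$, and for $r\ge3$,
\[
|y|_r^2=|\mathsf u_r(y)|^2+|\bA y+\bB\mathsf u_r(y)|_{r-1}^2 .
\]
Drive $y_k$ by $Z_k$ and $y_k'$ by $Z_k+u_k$, and put $e_k=y_k'-y_k$. For $0\le k\le n-3$, let $r=n-k$ and choose $u_{k+1}=\mathsf u_r(e_k)$. Then $e_{k+1}=\bA e_k+\bB u_{k+1}+\Delta H_{k+1}$ and $|u_{k+1}|\le|e_k|_r$. By the triangle inequality, the bound $|\cdot|_{r-1}\le C|\cdot|_r$ and \eqref{eq:Hr},
\[
\big(|u_{k+1}|^2+|e_{k+1}|_{r-1}^2\big)^{1/2}\le|e_k|_r+|\Delta H_{k+1}|_{r-1}\le(1+C\gamma^\delta r^{\delta-1})\,|e_k|_r .
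\]
Since $\sum_{r\le n}\gamma^\delta r^{\delta-1}\le t^\delta/\delta$ and $t\le1$, iteration yields, for a suitable constant in $E$,
\[
\sum_{k=1}^{n-2}|u_k|^2+|e_{n-2}|_2^2\le E^2 .
\]
In the last two steps, use the shift $-\bM\bS^{-1}e_{n-2}$ of \eqref{eq:contract}. It is the only admissible control in the definition of $|e_{n-2}|_2$, so its norm is $|e_{n-2}|_2$. Thus $\sum_{k\le n}|u_k|^2\le E^2$. The final distance in the variable $s$ is at most $6\lambda\|\bM^{-1}\|\,|e_{n-2}|_2\le30\lambda E$. Lemma~\ref{lem:shift} concludes the proof.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:general}}

\begin{lemma}\label{lem:retry}
Let $\pi_m=1-(1-\mathsf p)^m$. If $Q$ is a product of $2m$ block kernels, then $\omega_Q(\rho)\ge\pi_m\,\beta(8\rho)$ for all $\rho\ge0$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Assume the bound for $Q$, and let $P,P'$ be block kernels. Fix a Borel set $\mathsf A$ and let $\phi=Q(\cdot,\mathsf A)$. The function $\mathsf m(s,s')=1-\beta(8|s-s'|)$ is a metric, and by assumption
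\[
\phi(s)-\phi(s')\le(1-\pi_m)+\pi_m\,\mathsf m(s,s').
\]
Define $\phi_2(s)=\inf_{s'}\{\phi(s')+\pi_m\mathsf m(s,s')\}$ and $\phi_1=\phi-\phi_2$. Then $\phi_2$ is $\pi_m$-Lipschitz for $\mathsf m$, and $0\le\phi_1\le1-\pi_m$.

Let $|s-s'|\le\rho$. For $\phi_1$ we use Lemma~\ref{lem:oneshot}. For $\phi_2$ we use the same noise in both chains, and the fact that $\Psi(\cdot,\zeta)$ is $5$-Lipschitz. This gives
\[
P\phi(s)-P\phi(s')\le(1-\pi_m)\big(1-\mathsf p\beta(16\rho)\big)+\pi_m\big(1-\beta(40\rho)\big)\le1-\pi_{m+1}\beta(40\rho),
\]
because $\pi_{m+1}=\pi_m+(1-\pi_m)\mathsf p$. So $\omega_{PQ}(\rho)\ge\pi_{m+1}\beta(40\rho)$. By \eqref{eq:blocks} and \eqref{eq:beta1},
\[
\omega_{P'PQ}(\rho)\ge\pi_{m+1}\,\beta(5\rho)\,\beta(240\lambda\rho)\ge\pi_{m+1}\,\beta(8\rho).\qedhere
\]
\end{proof}

Proposition~\ref{prop:steer} and Lemma~\ref{lem:retry} give
\[
\Ov_{n+4m}(\xi,\xi')\ge\pi_m\,\beta(E)\,\beta(240\lambda E)\ge\pi_m\,\beta\big((1+240\lambda)E\big).
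\]
Since $\lambda=C_0\gamma^\delta\le C_0t^\delta$, this proves \eqref{eq:general}.\qed

\section{Proof of Theorem~\ref{thm:split}}\label{sec:proof2}

We keep the conventions of Section~\ref{sec:proof1} and assume \Ass{a3}. Absolutely continuous measures are identified with their densities, and $I(\nu)=\int|\nabla\nu|^2/\nu$ is the Fisher information. We pair a gradient bound for functions, of the asymptotic strong Feller type \cite{HM}, with a gradient bound for densities. The idea that such a pair controls entropy at all scales was suggested by the work of Caputo, M\"unch and Salez on finite Markov chains \cite{CMS}. Their proof uses extremizers, whereas ours uses the heat flow.

\subsection{Gradient estimates}

\begin{lemma}\label{lem:grad}
Let $P$ be a product of $m$ block kernels.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\phi$ is $\mathrm C^1$ and $\phi,\nabla\phi$ are bounded, then $P\phi$ is Lipschitz and, almost everywhere,
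\[
|\nabla P\phi|\le(6\lambda)^mP|\nabla\phi|+2\osc\phi .
\]
\item If $\nu$ is a positive $\mathrm C^1$ probability density and $\nu,\nabla\nu$ are bounded, then the same is true of $\nu P$, and $I(\nu P)\le25^mI(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_Z(s)$ be the endpoint of the chain started at $s$ with noise $Z$.

(a) Let $\rho=|s'-s|$, and let $u$ be the shift used to prove \eqref{eq:blocks}. Lemma~\ref{lem:shift} and \eqref{eq:beta1} give $|P\phi(s')-\E\phi(\Gamma_{Z+u}(s'))|\le2\rho\osc\phi$. Also $|\Gamma_{Z+u}(s')-\Gamma_Z(s)|\le(6\lambda)^m\rho$. Hence
\[
|P\phi(s')-P\phi(s)|\le2\rho\osc\phi+(6\lambda)^m\rho\;\E\sup_{|e|\le\rho}|\nabla\phi(\Gamma_Z(s)+e)|.
\]
Divide by $\rho$ and let $\rho\to0$, using dominated convergence.

(b) The map $\Gamma_Z$ is a $\mathrm C^1$ diffeomorphism with $5^m$-Lipschitz inverse. By \Ass{a3}, the absolute Jacobian determinant $j_Z\le5^{2dm}$ of the inverse is constant in space. So $\nu P=\E[\nu^Z]$, where $\nu^Z=j_Z\,\nu\circ\Gamma_Z^{-1}$. This gives the stated regularity. Since $\nabla\log\nu^Z=\nabla(\log\nu\circ\Gamma_Z^{-1})$, we have $I(\nu^Z)\le25^mI(\nu)$. The claim follows from the convexity of $I$.
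\end{proof}

\subsection{Interpolation along the heat flow}

\begin{proposition}\label{prop:heat}
Let $m\ge1$ and $a=(30\lambda)^m$. If $Q$ is a product of $m+1$ block kernels, then
\[
1-\omega_Q(\rho)\le\big(2\rho/a+24\,a\,d\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $|s-s'|\le\rho$. Let $\nu,\nu'$ be the laws after the first block, started from $s,s'$, and let $P$ be the product of the other $m$ kernels. For $\theta\ge0$, set $\nu_\theta=\nu*\mathcal N(0,\theta\bI_{2d})$ and $\mu_\theta=\nu_\theta P$. Define $\nu'_\theta,\mu'_\theta$ in the same way, and let $\mathcal I(\theta)=I(\nu_\theta)+I(\nu_\theta')$ for $\theta>0$.

\emph{Step 1: the total Fisher information.} By \eqref{eq:block}, the density $\nu$ is bounded by $[2\pi(1-\lambda)^2]^{-d}$, and hence so is $\nu_\theta$. The second moment of $\nu_\theta$ about $\Psi(s,0)$ is at most $2d[(1+\lambda)^2+\theta]$. Gaussian laws maximize the entropy $\mathsf h(\nu)=-\int\nu\log\nu$ for a given second moment. Thus, for $\theta\le1$,
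\[
d\log\big[2\pi(1-\lambda)^2\big]\le\mathsf h(\nu_\theta)\le d\log\big[2\pi\rme\,((1+\lambda)^2+1)\big].
\]
The two bounds differ by at most $2d$, and the same holds for $\nu'$. De Bruijn's identity $\frac{\rmd}{\rmd\theta}\mathsf h(\nu_\theta)=\frac12I(\nu_\theta)$ then gives
\begin{equation}\label{eq:budget}
\int_0^1\mathcal I(\theta)\,\rmd\theta\le8d.
\end{equation}

\emph{Step 2: a differential inequality.} Fix $\eta>0$, and set
\[
K(\theta)=\int\frac{(\mu_\theta-\mu_\theta')^2}{\mu_\theta+\mu_\theta'+\eta},\qquad
r=\frac{\mu_\theta-\mu_\theta'}{\mu_\theta+\mu_\theta'+\eta},\qquad\phi_\pm=\pm2r-r^2 .
\]
The curves $\nu_\theta,\nu'_\theta$ are continuous in $\mathrm L^1$ on $[0,\infty)$, and continuously differentiable in $\mathrm L^1$ on $(0,\infty)$, where they solve the heat equation. The kernel $P$ acts as a contraction on $\mathrm L^1$. The integrand of $K$ is a $\mathrm C^1$ function of $(\mu_\theta,\mu_\theta')$, whose partial derivatives $\phi_+$ and $\phi_-$ are bounded. So $K$ is continuous on $[0,\infty)$ and $\mathrm C^1$ on $(0,\infty)$.

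For $\theta>0$, Lemma~\ref{lem:grad}(b) shows that $\phi_\pm$ are $\mathrm C^1$ with bounded gradients. An integration by parts gives
\[
K'(\theta)=-\frac12\int\langle\nabla\nu_\theta,\nabla P\phi_+\rangle-\frac12\int\langle\nabla\nu_\theta',\nabla P\phi_-\rangle .
\]
As $|r|\le1$, we have $\osc\phi_\pm\le4$ and $|\nabla\phi_\pm|\le4|\nabla r|$. By Lemma~\ref{lem:grad}(a) and the inequalities of Cauchy--Schwarz and Jensen,
\[
|K'(\theta)|\le2(6\lambda)^m\sqrt{\mathcal I(\theta)}\,\Big(\int|\nabla r|^2(\mu_\theta+\mu_\theta')\Big)^{1/2}+4\sqrt{2\mathcal I(\theta)}.
\]
Moreover $|\nabla r|\le2(|\nabla\mu_\theta|+|\nabla\mu'_\theta|)/(\mu_\theta+\mu_\theta')$. Hence, by Lemma~\ref{lem:grad}(b),
\[
\int|\nabla r|^2(\mu_\theta+\mu_\theta')\le4\big[I(\mu_\theta)+I(\mu_\theta')\big]\le4\cdot25^m\,\mathcal I(\theta).
\]
We obtain
\begin{equation}\label{eq:Kprime}
|K'|\le4a\,\mathcal I+4\sqrt{2\mathcal I}\le5a\,\mathcal I+8/a .
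\end{equation}

\emph{Step 3: conclusion.} Using the same noise in the first block couples $\nu$ and $\nu'$ within distance $5\rho$. Therefore
\[
K(a^2)\le\|\mu_{a^2}-\mu'_{a^2}\|_{\mathrm L^1}\le\|\nu_{a^2}-\nu_{a^2}'\|_{\mathrm L^1}\le2\big(1-\beta(5\rho/a)\big)\le4\rho/a .
\]
Integrating \eqref{eq:Kprime} over $(0,a^2]$ and using \eqref{eq:budget}, we get $K(0)\le4\rho/a+48ad$. Finally, by Cauchy--Schwarz and monotone convergence,
\[
\big(1-\Ov(\mu_0,\mu_0')\big)^2\le\frac12\int\frac{(\mu_0-\mu_0')^2}{\mu_0+\mu_0'}=\frac12\lim_{\eta\downarrow0}K(0).\qedhere
\]
\end{proof}

\subsection{End of the proof}

Apply Proposition~\ref{prop:steer} to the first $n$ steps, \eqref{eq:blocks} to the next $2m$ blocks, and Proposition~\ref{prop:heat} to $m+1$ further blocks. This uses $n+6m+2\le n+8m$ steps. Since $(6\lambda)^{2m}\cdot30\lambda E\le a^2E$,
\begin{align*}
\Ov_{n+8m}(\xi,\xi')&\ge\beta(E)\,\beta(150\lambda E)\Big(1-\sqrt{a(2E+24d)}\Big)\\
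&\ge\beta\big((1+150\lambda)E\big)-\beta(E)\sqrt{a(2E+24d)}.
\end{align*}
By \eqref{eq:beta2}, $2E\beta(E)^2\le2E\rme^{-E^2/4}\le2$. The last term is therefore at most $\sqrt{26ad}$. It remains to recall that $a\le\gamma^{\delta m/2}$ and $\lambda\le C_0t^\delta$.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:proof3}

We use three elementary facts. First, let $Y$ be a real Gaussian variable with variance $\varsigma^2>0$ and any mean, and let $\psi$ be $2\pi$-periodic with $|\psi|\le1$. The Fourier series of the density of $Y/\eta$ modulo $2\pi$ gives
\begin{equation}\label{eq:equi}
\Big|\E\psi(Y/\eta)-\frac1{2\pi}\int_0^{2\pi}\psi\Big|\le2\sum_{k\ge1}\rme^{-k^2\varsigma^2/(2\eta^2)}\xrightarrow[\eta\to0]{}0 .
\end{equation}
Second, for $\alpha\in(0,1]$,
\begin{equation}\label{eq:bessel}
J(\alpha):=-\frac1{2\pi}\int_0^{2\pi}\rme^{\mathrm i(u+\alpha\sin u)}\,\rmd u=\frac1{2\pi}\int_0^{2\pi}\sin u\,\sin(\alpha\sin u)\,\rmd u\ge\frac\alpha2-\frac{\alpha^3}{16}\ge\frac{7\alpha}{16}.
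\end{equation}
Third, by Hoeffding's inequality, the average of $d$ independent variables in $[-1,1]$ exceeds its mean by $r$ or more with probability at most $\rme^{-dr^2/2}$.

\subsection{A perturbation of the Euler--Maruyama scheme}

Set $\alpha=\ell\gamma/2$, $\varsigma=\sigma\gamma^{3/2}$ and $\mathsf p_0=\rme^{-d\alpha^2/512}$. We construct scales $\eta_j$ and smooth Lipschitz functions $\chi_j:\R^d\to[0,1]$, for $1\le j\le N$. We write $\phi_j=\chi_j\prod_{i<j}(1-\chi_i)$, so that $\sum_j\phi_j\le1$.

Choose $\eta_1<|x_0|$ so small that a Gaussian law of variance $\varsigma^2$ gives mass at most $\mathsf p_0$ to every interval of length $3\eta_1$. Let $\chi_1(x)=1$ for $|x-x_0|\le\eta_1/2$ and $\chi_1(x)=0$ for $|x-x_0|\ge\eta_1$. Given $\chi_1,\dots,\chi_j$, choose $\eta_{j+1}$ so small that the error in \eqref{eq:equi} is at most $\alpha/32$, and
\[
\sqrt d\,\eta_{j+1}\le\eta_j/32,\qquad\sqrt d\,\eta_{j+1}\operatorname{Lip}(\phi_j)\le2^{-j}.
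\]
Let $S_{j+1}(x)=-d^{-1}\sum_{i=1}^d\cos(x_i/\eta_{j+1})$. Take for $\chi_{j+1}$ a smooth function of $S_{j+1}$, equal to $0$ when $S_{j+1}\le\alpha/8$ and to $1$ when $S_{j+1}\ge\alpha/4$. With the sine applied to each coordinate, define
\[
f_\gamma(x,u)=\frac\ell2\sum_{j=1}^{N-1}\phi_j(x)\,\eta_{j+1}\sin\Big(\frac{x+u}{\eta_{j+1}}\Big).
\]
Then $|f_\gamma|\le\eta_1/32$, which is as small as we wish. The choice of scales gives $\|\nabla_uf_\gamma\|\le\ell/2$ and $\|\nabla_xf_\gamma\|\le\ell$.

Let $Y_k=X_k+\gamma V_k$ and $\mathcal F_k=\sigma(Z_1,\dots,Z_k)$. For $k\ge1$, the position $X_k$ is $\mathcal F_{k-1}$-measurable. Given $\mathcal F_{k-1}$, the vector $Y_k$ is Gaussian with covariance $\varsigma^2\bI_d$.

Start first from $(x_0,0)$. Then $|X_1-x_0|\le\eta_1/32$, so $\phi_1(X_1)=1$. Let $1\le k<N$, and condition on $\mathcal F_{k-1}$, on the event $\{\phi_k(X_k)=1\}$. There
\[
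X_{k+1}=Y_k+\alpha\eta_{k+1}\sin(Y_k/\eta_{k+1})
\]
has independent coordinates. We check the following three properties.
\begin{itemize}
\item By \eqref{eq:equi} and \eqref{eq:bessel}, $S_{k+1}(X_{k+1})$ has mean at least $13\alpha/32$. By Hoeffding's inequality with $r=\alpha/16$, we have $\chi_{k+1}(X_{k+1})=1$ except with probability at most $\mathsf p_0$.
\item For $2\le j\le k$, the mean of $S_j(X_{k+1})$ is at most $\alpha/32+\alpha\eta_{k+1}/\eta_j\le\alpha/16$. So $\chi_j(X_{k+1})=0$ except with probability at most $\mathsf p_0$.
\item If $\chi_1(X_{k+1})\ne0$, then the first coordinate of $Y_k$ lies in a fixed interval of length $3\eta_1$. This has probability at most $\mathsf p_0$.
\end{itemize}
Hence $\phi_{k+1}(X_{k+1})=1$ except with conditional probability at most $N\mathsf p_0$. Summing over $k$ gives $\PP(\phi_N(X_N)\ne1)\le N^2\mathsf p_0$.

Start now from $(0,0)$. Then $X_1=0$, and every $\chi_j$ vanishes at $0$. If every $\chi_j$ vanishes at $X_k$, then $X_{k+1}=Y_k$. As in the last two items, every $\chi_j$ then vanishes at $X_{k+1}$, except with conditional probability at most $N\mathsf p_0$. So $\PP(\phi_N(X_N)=1)\le N^2\mathsf p_0$ for this chain. The set $\{\phi_N=1\}\times\R^d$ shows that the overlap is at most $2N^2\mathsf p_0$, which is (a).\qed

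\subsection{The BAOAB scheme}

Consider first $d=1$, and let $T(x)=x+\gamma^2b(x)/4$. Eliminating $\widetilde V_k$ and $\widehat V_k$ from \eqref{eq:baoab} gives $T(X_{k+1})-T(X_k)=\frac\gamma2(V_k+V_{k+1})$. Thus $\Lambda_k=\frac12T(X_k)+\frac\gamma4V_k$ satisfies the exact identity
\begin{equation}\label{eq:alternate}
\Lambda_{k+1}=T(X_{k+1})-\Lambda_k .
\end{equation}
Set $c_\gamma=1-\gamma^2/4$ and $\alpha=\gamma^2/8$. For $\eta>0$, choose
\[
b(x)=-x+\frac\eta2\sin\Big(\frac{c_\gamma x}\eta\Big),\qquad\text{so that}\qquad\frac{T(x)}\eta=\frac{c_\gamma x}\eta+\alpha\sin\Big(\frac{c_\gamma x}\eta\Big).
\]
Then $b=-U_1'$ with $\frac12\le U_1''\le\frac32$. Given $(X_k,V_k)$, the variable $X_{k+1}$ is Gaussian with variance $\gamma^3\sigma_\gamma^2/4$, which does not depend on $\eta$. By \eqref{eq:equi}, \eqref{eq:bessel} and \eqref{eq:alternate}, the numbers $m_k=\E\,\rme^{\mathrm i\Lambda_k/\eta}$ satisfy
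\[
m_{k+1}=-J(\alpha)\,\overline{m_k}+\mathrm o(1)\qquad(\eta\to0),
\]
uniformly in the initial condition. The initial conditions $(0,0)$ and $(0,4\pi\eta/\gamma)$ give $m_0=1$ and $m_0=-1$. For small $\eta$, the two values of $\E\cos(\Lambda_N/\eta)$ therefore have opposite signs, and absolute values at least $J(\alpha)^N/2$. Since $J(\alpha)\ge7\gamma^2/128\ge(\gamma/5)^2$, this proves the bound on the total variation norm.

In dimension $d$, take $U(x)=\sum_iU_1(x_i)$, and let $\xi$ have all position coordinates equal to $0$ and all velocity coordinates equal to $4\pi\eta/\gamma$. Then $|\xi|\to0$ as $\eta\to0$. The $d$ coordinate pairs are independent copies of the chain above, so the total variation bound still holds. By Hoeffding's inequality, the sign of $\sum_i\cos(\Lambda_{N,i}/\eta)$ identifies the initial condition, with error probability at most $\exp(-dJ(\alpha)^{2N}/8)$ under each of the two laws. This proves (b).\qed

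\appendix
\section{Postponed proofs}

\subsection{Proof of the upper bound in Theorem~\ref{thm:general}}

Consider two solutions of \eqref{eq:rescaled} with differences $e_k$, whose noises differ by $z=(z_1,\dots,z_n)$. For $k\le n$,
\[
\bA^{-k}e_k=e_0+\sum_{j\le k}\bA^{-j}\bB z_j+\mathcal E_k,\qquad\mathcal E_k=\sum_{j\le k}\bA^{-j}\Delta H_j .
\]
By the definition of $|\cdot|_n$, the middle term has $|\cdot|_n$-norm at most $|z|$. Also $|\bA^jy|_n\le C|y|_n$ for $|j|\le n$. So \eqref{eq:Hr} with $r=n$ gives
\[
|\mathcal E_k|_n\le\frac{Ct^\delta}n\sum_{j\le k}\big(|e_0|_n+|z|+|\mathcal E_{j-1}|_n\big).
\]
By Gronwall's lemma, $|\mathcal E_n|_n\le\eta\,(|e_0|_n+|z|)$ with $\eta=Ct^\delta$. We may assume that $\eta<1$ and $\dist:=\dist_n(\xi,\xi')>0$.

Choose a linear form $l$ with $|l(y)|\le|y|_n$ for all $y$ and $l(y_0'-y_0)=\dist$. Let $\psi(Z)$ and $\psi'(Z)$ be the values of $l(\bA^{-n}y_n)$ for the chains started at $\xi$ and $\xi'$ with noise $Z$. The case $e_0=0$ shows that $\psi$ is $(1+\eta)$-Lipschitz. The case $z=0$ shows that $\psi'\ge\psi+2r$, where $r=(1-\eta)\dist/2$.

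Let $\bar\psi$ be a median of $\psi$. By the Gaussian isoperimetric inequality \cite[Chapter~2]{Led}, both $\PP(\psi>\bar\psi+r)$ and $\PP(\psi\le\bar\psi-r)$ are at most $\Phi(-r/(1+\eta))$. Therefore
\[
\Ov_n(\xi,\xi')\le\PP(\psi>\bar\psi+r)+\PP(\psi'\le\bar\psi+r)\le\beta\Big(\frac{1-\eta}{1+\eta}\,\dist\Big)\le\beta\big((1-2\eta)_+\,\dist\big).
\]
This is \eqref{eq:upper}.\qed

\subsection{Proof of Corollary~\ref{cor}}

Take $n=\lfloor(t_0\wedge1)/(2\gamma)\rfloor$ and $m=\lfloor t_0/(16\gamma)\rfloor$, so that $n+8m\le N$. For small $\gamma$, \eqref{eq:distbound} shows that the Gaussian term in Theorems~\ref{thm:general} and~\ref{thm:split} is at least $2\varepsilon$.

In case (a), use $\log\beta(r)\sim-r^2/8$ as $r\to\infty$. If $c$ is small enough, then $\beta(C\gamma^\delta\sqrt d)\ge\sqrt\gamma$ for small $\gamma$. The bracket in \eqref{eq:general} is then at least $1-\rme^{-m\sqrt\gamma}$, which tends to $1$.

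In case (b), the remainder in Theorem~\ref{thm:split} is at most $6\gamma^{\delta m/4-\delta t_0/(80\gamma)}$, which tends to $0$. Both limits are uniform over the allowed dimensions.\qed

\subsection{Proof of Proposition~\ref{prop:euler}}

Use the variables $(\hat q,p)$, where $\hat q=x/(\sigma_\gamma\gamma^{3/2})=q+\bD_\gamma p$. Their Euclidean norm is equivalent to $|s|$, with constants depending on $L$. Let $Q=R_\gamma^2$ for the Euler--Maruyama scheme, and $Q=R_\gamma$ for the other two, without conditioning on $W$.

Under $Q(s,\cdot)$, the new position $\hat q$ has law $\mathcal N(m_1(s),c_1\bI_d)$. Given $\hat q$, the new velocity $p$ has law $\mathcal N(m_2(s,\hat q),c_2\bI_d)$. The functions $m_1,m_2$ are $C$-Lipschitz, and $c_1,c_2\ge1/C$ for $\gamma\le\bar\gamma$. Indeed:
\begin{itemize}
\item For Euler--Maruyama, $X_1$ is deterministic, $V_1=(X_2-X_1)/\gamma$, and $c_1=c_2=1$.
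\item For the exponential scheme, $(\hat q,p)$ is jointly Gaussian, with a Lipschitz mean and a constant covariance which tends to $\left(\begin{smallmatrix}1/3&1/2\\1/2&1\end{smallmatrix}\right)$ as $\kappa\gamma\to0$.
\item For OBABO,
\[
X_1=x+\gamma\sqrt{\tau_\gamma}\,v+\frac{\gamma^2}2b(x)+\gamma G_1,\qquad V_1=\sqrt{\tau_\gamma}\Big(\frac{X_1-x}\gamma+\frac\gamma2b(X_1)\Big)+G_2,
\]
where $G_1,G_2$ are the noises of the two O steps. Here $c_1=c_2=1/(1+\tau_\gamma)$.
\end{itemize}
The chain rule for relative entropy gives $\KL(Q(s,\cdot)|Q(s',\cdot))\le C|s-s'|^2$. So $\omega_Q(\rho)\ge\beta(C\rho)$ by \eqref{eq:BH}. The result follows from Proposition~\ref{prop:steer} and \eqref{eq:beta1}.\qed

\end{document}
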